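\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{tq}{\bf Totaro's Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ks}{k^{\mathrm{s}}}

\title{\large\bfseries A SHORT ANSWER TO TOTARO'S QUESTION\\ FOR TORI OF RANK AT MOST TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
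Gordon-Sarney proved that a torsor under a torus of rank at most $2$, over any field, has a closed \'etale point whose degree equals its index.
We give a short proof that does not classify the tori and does not distinguish between characteristics.
A single coprimality argument covers all cases but one, and the last case is settled by intersecting a quadric with a line.
\end{abstract}

\section{Introduction}

The \emph{index} $\ind(X)$ of a variety $X$ over a field $k$ is the greatest common divisor of the degrees $[F:k]$ of the finite extensions with $X(F)\neq\varnothing$.
The degrees of zero-cycles on $X$ are exactly the multiples of $\ind(X)$, but in general no single closed point has degree $\ind(X)$.
Serre asked whether a torsor of index $1$ under a smooth connected linear algebraic group must be trivial \cite{Ser95}, and Totaro extended the question to every index \cite{Tot04}.

\begin{tq}
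Does a torsor $X$ under a smooth connected linear algebraic $k$-group acquire a point over some separable extension of $k$ of degree $\ind(X)$?
\end{tq}

Totaro \cite{Tot04} and Garibaldi--Hoffmann \cite{GH06} obtained positive answers for several exceptional groups, and Black--Parimala \cite{BP14} for simply connected semisimple groups of rank at most $2$ in characteristic $\neq2$.
Gordon-Sarney--Suresh \cite{GoS18} showed that the answer is negative in general, with tori of rank $8$ among their examples.
Our subject is the following theorem of Gordon-Sarney \cite[Theorem 1.1]{Gor18}.

\begin{thm}\label{main}
Let $k$ be any field, $T$ a $k$-torus of rank at most $2$, and $X$ a $T$-torsor.
Then $X(F)\neq\varnothing$ for some separable field extension $F/k$ of degree $\ind(X)$.
\end{thm}

The original proof runs through Voskresenski\u{\i}'s list of two-dimensional tori \cite{Vos65}.
It uses Springer's theorem on odd degree extensions, Albert's theorem on biquaternion algebras, the theorem of Gabber--Liu--Lorenzini on the separable index, and computations with quadratic forms that are redone in characteristic $2$.
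We need none of these.

Our argument is as follows.
The Galois group acts on the character lattice by symmetries of an $n$-gon, with $n=4$ or $6$, and one reflection of this polygon permutes a basis of the lattice.
It follows that $d=\ind(X)$ divides $n$.
If $d$ is prime to $n/d$, the subgroup of index $d$ generated by this reflection and a rotation gives the field $F$.
Only $(n,d)=(4,2)$ is left.
There $X$ is open in a quadric inside a Severi--Brauer threefold.
The threefold contains twisted lines because $d=2$, and a general one meets $X$ in two points.

These steps have precedents.
The dichotomy between square and hexagon is classical, and is behind Voskresenski\u{\i}'s geometric proof that two-dimensional tori are rational \cite{Vos98}.
Restriction to extensions of coprime degrees appears in \cite[Proposition 4.2]{Gor18} and in the study of sextic del Pezzo surfaces \cite{CKM07,Blu10}; see \cite{AB18} for the index of del Pezzo surfaces of degree at least $5$.
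Cutting a twisted Segre variety with a general twisted linear subspace is Krashen's method for splitting algebras over \'etale extensions \cite[\S4]{Kra10}.
The statement about quaternion algebras that corresponds to our last case is the Albert--Draxl theorem, which Tits proved geometrically \cite{Tit93}, together with its extension to corestrictions \cite{Kra10,BGT16}.
What we add is the uniform reduction to that one case by a permuted basis, and the observation that the Segre embedding can be applied to the torsor itself.
As a result, neither $T$ nor $H^1(k,T)$ ever has to be identified.

For completeness, Section \ref{dp} recalls how the theorem yields the next statement, also from \cite{Gor18}.

\begin{cor}\label{cor}
Let $Y$ be a regular $k$-variety with a dense open subset that is a torsor under a torus of rank at most $2$; for example, a del Pezzo surface of degree $6$.
Then $Y$ has a closed \'etale point of degree $\ind(Y)$.
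\end{cor}

\section{Preliminaries on Tori}

Fix a separable closure $\ks$ of $k$ and put $\Gamma=\Gal(\ks/k)$.
Throughout, $T$ is a $k$-torus with character lattice $M$, so that $T(R)=\Hom(M,R^\times)$ for every $\ks$-algebra $R$, and $X$ is a $T$-torsor.
Choose $p_0\in X(\ks)$ and write $\sigma(p_0)=c_\sigma p_0$ for $\sigma\in\Gamma$.
The cocycle $c$ represents the class $[X]$ in the abelian group $H^1(k,T)$, and $[X]=0$ if and only if $X(k)\neq\varnothing$.

We say that $\Gamma$ \emph{acts through} a finite group $G$ if $G$ acts on $M$ and the Galois action is induced by a continuous homomorphism $\Gamma\to G$, which need not be surjective.

The proof of Theorem \ref{main} uses three textbook facts.
\begin{enumerate}[(A)]
\item If $\Gamma$ permutes a basis of $M$, then $H^1(k,T)=0$.
This is Hilbert 90 with Shapiro's lemma.
\item If $k$ is finite, then $H^1(k,T)=0$ \cite{Lan56}.
\item Twisting $\PP^{3}$ and the matrix algebra $\Mat_4$ by the same cocycle $\Gamma\to\PGL_4(\ks)$ gives a Severi--Brauer variety $P$ and a central simple $k$-algebra $A$.
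If $F/k$ is finite and $P(F)\neq\varnothing$, then $F$ splits $A$, and so the Schur index $\ind(A)$ divides $[F:k]$ \cite[Chapters 4 and 5]{GiS06}.
\end{enumerate}

\section{Lemmata}

The first lemma is the usual corestriction argument, in a form that allows inseparable extensions.

\begin{lem}\label{period}
The class $[X]$ is killed by $\ind(X)$.
\end{lem}

\begin{proof}
Let $p\in X(F)$ with $[F:k]=m$, and let $\Gamma$ act on $R=F\otimes_k\ks$ through the second factor.
In $X(R)$ we have $p_0=tp$ for a unique $t\in T(R)$.
As $p$ is fixed by $\Gamma$, we get $\sigma(t)=c_\sigma t$.
The norm $R^\times\to(\ks)^\times$ induces a $\Gamma$-homomorphism $N\colon T(R)\to T(\ks)$ that is the $m$th power on $T(\ks)$.
Hence $c_\sigma^m=\sigma(Nt)/Nt$, that is, $m[X]=0$.
Now take the greatest common divisor over all $F$.
\end{proof}

\begin{lem}\label{basis}
If $\Gamma$ acts through $G$ and a subgroup $H\subseteq G$ permutes a basis $B$ of $M$, then $\ind(X)$ divides $[G:H]$.
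\end{lem}

\begin{proof}
The stabilizer in $\Gamma$ of a coset $gH$ permutes the basis $gB$.
By (A), $X$ has a point over the fixed field of this stabilizer, whose degree is the size of the $\Gamma$-orbit of $gH$.
So $\ind(X)$ divides the size of every $\Gamma$-orbit in $G/H$, and these sizes add up to $[G:H]$.
\end{proof}

The last lemma is classical; its proof is Lagrange--Gauss reduction.

\begin{lem}\label{polygon}
If $M$ has rank $2$, it has a basis $a,b$ such that $\Gamma$ preserves one of the sets
\[
\Sigma_4=\{\pm a,\pm b\},\qquad \Sigma_6=\{\pm a,\pm b,\pm(a+b)\}.
\]
The stabilizer of $\Sigma_n$ in $\Aut(M)$ is dihedral of order $2n$, generated by a rotation $\rho$ of order $n$ and the reflection $\tau$ exchanging $a$ and $b$.
\end{lem}

\begin{proof}
The image of $\Gamma$ in $\Aut(M)$ is finite, so it preserves an inner product on $M\otimes\mathbb{R}$.
Choose a basis $a,b$ of $M$ minimizing $|a|^2+|b|^2$, with order and signs such that $|a|\le|b|$ and $\langle a,b\rangle\le0$.
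Minimality gives $|a+b|\ge|b|$, so $2\langle a,b\rangle\ge-|a|^2$.

The set $\Sigma$ of primitive vectors of length at most $|b|$ is $\Gamma$-stable and contains $\Sigma_4$.
Up to sign, an element of $\Sigma$ other than $\pm a$ is $v=ra+sb$ with $s>0$, and
\[
0\ \ge\ |v|^2-|b|^2\ =\ r^2|a|^2+2rs\langle a,b\rangle+(s^2-1)|b|^2 .
\]
The right side is positive if $r<0$.
So $r\ge0$, and the right side is at least $(r^2-rs+s^2-1)|a|^2$.
Thus $(r-s)^2+rs\le1$, which leaves $v=b$ or $v=a+b$.
Therefore $\Sigma=\Sigma_4$ or $\Sigma_6$.

Identify $M\otimes\mathbb{R}$ with $\mathbb{C}$ by sending $a$ to $1$, and $b$ to $i$ if $n=4$ or to $e^{2\pi i/3}$ if $n=6$.
Then $\Sigma_n$ is the set of $n$th roots of unity.
Its real-linear symmetries form the dihedral group of order $2n$, they preserve the lattice $M$ generated by $\Sigma_n$, and they include the reflection $z\mapsto b\bar z$ exchanging $a$ and $b$.
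\end{proof}

\section{Technical Results}

The first proposition holds in any rank.

\begin{prop}\label{coprime}
Put $d=\ind(X)$, and suppose that $\Gamma$ acts through $G$.
Let $H\subseteq H'\subseteq G$ be subgroups such that $H$ permutes a basis of $M$, $[G:H']=d$, and $[H':H]$ is prime to $d$.
Then $X$ has a point over a separable extension of degree $d$.
\end{prop}

\begin{proof}
Let $F$ be the fixed field of the preimage of $H'$ in $\Gamma$, so that $[F:k]\le d$.
The group $\Gal(\ks/F)$ acts through $H'$.
By Lemmas \ref{period} and \ref{basis} over $F$, the class $[X_F]$ is killed by $[H':H]$.
It is also killed by $d$, because $[X]$ is.
Hence $X(F)\neq\varnothing$.
Then $d$ divides $[F:k]$, so $[F:k]=d$.
\end{proof}

\begin{prop}\label{square}
Suppose that $M$ has a basis $a,b$ with $\{\pm a,\pm b\}$ stable under $\Gamma$, and that $\ind(X)=2$.
Then $X$ has a point over a separable quadratic extension.
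\end{prop}

\begin{proof}
Since $X(k)=\varnothing$, the field $k$ is infinite by (B).

\emph{The quadric.}
Identify $X_{\ks}$ with $\G_m^2$ by $tp_0\mapsto(a(t),b(t))$.
We have $\sigma(tp_0)=c_\sigma\sigma(t)p_0$, and $\sigma$ permutes $\{\pm a,\pm b\}$.
So $X$ is the twist of $\G_m^2$ by a cocycle with values in the group generated by the maps sending $(x,y)$ to
\[
(\alpha x,\beta y)\quad(\alpha,\beta\in(\ks)^\times),\qquad (x^{-1},y),\qquad (y,x).
\]
The Segre map $(x,y)\mapsto(1:x:y:xy)$ identifies $\G_m^2$ with
\[
U=\{z_0z_3=z_1z_2,\ \ z_0z_1z_2z_3\neq0\}\subset\PP^3 .
\]
The maps above extend to the projective transformations sending $(z_0:z_1:z_2:z_3)$ to
\[
(z_0:\alpha z_1:\beta z_2:\alpha\beta z_3),\qquad (z_1:z_0:z_3:z_2),\qquad (z_0:z_2:z_1:z_3).
\]
Such extensions are unique, since $U$ is irreducible and spans $\PP^3$.
We thus obtain a cocycle in $\PGL_4(\ks)$.
Let $P$ and $A\subset\Mat_4(\ks)$ be as in (C) for this cocycle.
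Twisting $U\subset\PP^3$ gives an embedding $X\subset P$ over $k$.

Every field over which $X$ has a point splits $A$, so $\ind(A)$ divides $\ind(X)=2$.
By Wedderburn's theorem, $A\cong\Mat_2(D)$ for a possibly split quaternion algebra $D$.
In particular, $A$ contains an element $e$ of rank $2$ in $\Mat_4(\ks)$, namely $\mathrm{diag}(1,0)\in\Mat_2(D)$.

\emph{The line.}
Let $u,v$ be a basis of $\im(e)\subset(\ks)^4$.
For $g\in\Mat_4(\ks)$, substitute $z=g(su+tv)$ into $z_0z_3-z_1z_2$ and $z_0z_1z_2z_3$ to get binary forms $f_g$ and $h_g$ in $s,t$.
Put
\[
\Delta(g)=\det(g)\,\disc(f_g)\,\Res(f_g,h_g),
\]
a polynomial in the entries of $g$.
If $\Delta(g)\neq0$, then $f_g$ has two distinct zeros in $\PP^1(\ks)$, neither of them a zero of $h_g$.
So the line $\ell_g=\PP(\im(ge))$ meets $U(\ks)$ in exactly two points.

The polynomial $\Delta$ is nonzero.
Indeed, take $\lambda\neq0,1$ and an invertible $g$ with $gu=(1,1,1,1)$ and $gv=(1,\lambda,\lambda,\lambda^2)$.
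Then $f_g=(1-\lambda)^2st$, while $h_g(1,0)=1$ and $h_g(0,1)=\lambda^4$.

Since $k$ is infinite and $A\otimes_k\ks=\Mat_4(\ks)$, there is $g\in A$ with $\Delta(g)\neq0$.
The matrix $ge$ lies in $A$, so it is fixed by the twisted Galois action, and $\ell_g$ is a $\Gamma$-stable subset of $P(\ks)$.
Thus $\Gamma$ permutes the two points of $\ell_g\cap X(\ks)$.
Each is defined over a separable extension of degree at most $2$, and the degree is $2$ because $X(k)=\varnothing$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Replacing $T$ and $X$ by $T\times\G_m$ and $X\times\G_m$ does not change the fields over which $X$ has a point, so we may assume that $T$ has rank $2$.
By Lemma \ref{polygon}, $\Gamma$ acts through a dihedral group $G=\langle\rho,\tau\rangle$ of order $2n$, where $n\in\{4,6\}$ and $H=\langle\tau\rangle$ permutes a basis of $M$.
By Lemma \ref{basis}, $d=\ind(X)$ divides $n$.
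The subgroup $H'=\langle\rho^d,\tau\rangle$ satisfies
\[
[G:H']=d,\qquad [H':H]=n/d .
\]
If these two numbers are coprime, Proposition \ref{coprime} applies.
Otherwise $n=4$ and $d=2$, and Proposition \ref{square} applies.
\qed

\section{del Pezzo Surfaces}\label{dp}

Two further published results are needed for the corollary, though not for the theorem.
First, a regular variety has the same index as any of its dense open subsets \cite[6.8]{GLL13}.
Second, on a del Pezzo surface of degree $6$ the complement of the six lines is a torsor under a torus of rank $2$ \cite[Theorem 30.3.1]{Man86}, \cite[\S4]{CKM07}.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $X\subseteq Y$ be the dense open torsor.
Theorem \ref{main} gives a point of $X$ over a separable extension $F/k$ of degree $\ind(X)=\ind(Y)$.
The residue field of the underlying closed point embeds in $F$ and has degree divisible by $\ind(Y)$, so it is $F$.
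\end{proof}

\section{Conclusions}

The rank of $T$ plays no role in Proposition \ref{coprime}, which therefore also recovers the higher rank examples of \cite[Corollary 4.3]{Gor18}.
Let $K_1,K_2$ be separable extensions of $k$ of distinct prime degrees $p,q$, put $L=K_1\otimes_kK_2$, and let $T\subset R_{L/k}\G_m$ be the common kernel of the norms to $K_1$ and $K_2$.
Then $M$ has generators $e_{ij}$ for $1\le i\le p$ and $1\le j\le q$, subject to the vanishing of all row and column sums, and $\Gamma$ acts through $G=S_p\times S_q$.
The subgroup $H=S_{p-1}\times S_{q-1}$ permutes the basis $\{e_{ij}:i<p,\ j<q\}$, so every $T$-torsor has index $1$, $p$, $q$ or $pq$.
Proposition \ref{coprime} applies with $H'=G$, $S_{p-1}\times S_q$, $S_p\times S_{q-1}$ or $H$, respectively.

\begin{thebibliography}{CKM07}

\bibitem[AB18]{AB18}
A.~Auel and M.~Bernardara.
Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields.
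\emph{Proc. Lond. Math. Soc.}, 117, 2018. arXiv:1511.07576.

\bibitem[BGT16]{BGT16}
K.~J. Becher, N.~Grenier-Boley, and J.-P. Tignol.
Transfer of quadratic forms and of quaternion algebras over quadratic field extensions.
arXiv:1610.06096, 2016.

\bibitem[Blu10]{Blu10}
M.~Blunk.
Del Pezzo surfaces of degree 6 over an arbitrary field.
\emph{J. Algebra}, 323(1):42--58, 2010.

\bibitem[BP14]{BP14}
J.~Black and R.~Parimala.
Totaro's question for simply connected groups of low rank.
\emph{Pacific J. Math.}, 269(2):257--267, 2014.

\bibitem[CKM07]{CKM07}
J.-L. Colliot-Th\'el\`ene, N.~A. Karpenko, and A.~S. Merkurjev.
Rational surfaces and canonical dimension of $\PGL_6$.
\emph{Algebra i Analiz}, 19(5):159--178, 2007.

\bibitem[GH06]{GH06}
S.~Garibaldi and D.~W. Hoffmann.
Totaro's question on zero-cycles on $G_2$, $F_4$ and $E_6$ torsors.
\emph{J. London Math. Soc. (2)}, 73(2):325--338, 2006.

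\bibitem[GiS06]{GiS06}
P.~Gille and T.~Szamuely.
\emph{Central simple algebras and Galois cohomology}.
Cambridge University Press, 2006.

\bibitem[GLL13]{GLL13}
O.~Gabber, Q.~Liu, and D.~Lorenzini.
The index of an algebraic variety.
\emph{Invent. Math.}, 192(3):567--626, 2013.

\bibitem[Gor18]{Gor18}
R.~L. Gordon-Sarney.
Totaro's question for tori of low rank.
\emph{Trans. Amer. Math. Soc.}, 370:3245--3264, 2018.
Numbering as in arXiv:1603.07718.

\bibitem[GoS18]{GoS18}
R.~Gordon-Sarney and V.~Suresh.
Totaro's question on zero cycles on torsors.
\emph{Duke Math. J.}, 167, 2018. arXiv:1702.00516.

\bibitem[Kra10]{Kra10}
D.~Krashen.
Corestrictions of algebras and splitting fields.
\emph{Trans. Amer. Math. Soc.}, 362, 2010.
Numbering as in arXiv:0704.3443.

\bibitem[Lan56]{Lan56}
S.~Lang.
Algebraic groups over finite fields.
\emph{Amer. J. Math.}, 78:555--563, 1956.

\bibitem[Man86]{Man86}
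Yu.~I. Manin.
\emph{Cubic forms}.
North-Holland, second edition, 1986.

\bibitem[Ser95]{Ser95}
J.-P. Serre.
Cohomologie galoisienne: progr\`es et probl\`emes.
\emph{Ast\'erisque}, 227:229--257, 1995.

\bibitem[Tit93]{Tit93}
J.~Tits.
Sur les produits tensoriels de deux alg\`ebres de quaternions.
\emph{Bull. Soc. Math. Belg. S\'er. B}, 45:329--331, 1993.

\bibitem[Tot04]{Tot04}
B.~Totaro.
Splitting fields for $E_8$-torsors.
\emph{Duke Math. J.}, 121(3):425--455, 2004.

\bibitem[Vos65]{Vos65}
V.~E. Voskresenski\u{\i}.
On two-dimensional algebraic tori.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 29:239--244, 1965.

\bibitem[Vos98]{Vos98}
V.~E. Voskresenski\u{\i}.
\emph{Algebraic groups and their birational invariants}.
Translations of Mathematical Monographs 179, American Mathematical Society, 1998.

\end{thebibliography}

\end{document}
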